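\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\I}{\mathbb{I}}
\newcommand{\cd}{[d]_2}
\newcommand{\QI}{Q_{\vee}(\I)}
\newcommand{\LId}{\mathsf{L}(\I^{d})}
\newcommand{\tl}{\trianglelefteq}
\DeclareMathOperator{\inv}{inv}

\begin{document}

\title{Single crossing and the continuous weak order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Gouveia and Santocanale extended the weak Bruhat order to a lattice whose
elements are the continuous monotone paths in a $d$-dimensional cube. They
proved that the clopen tuples over any mix $\star$-autonomous quantale form a
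lattice, and that for one such quantale these tuples encode the paths.

We give simpler proofs of these results. The algebraic theorem follows from a
maximality argument. The lattice of paths is built with no quantale at all,
from an interpolation property of a relation between points of the cube. The
same property gives the bijection with clopen tuples, and the multinomial
lattices appear as fixed-point sets of groups of automorphisms.
\end{abstract}

\maketitle

\section{Introduction}

The permutations of a finite chain form a lattice under the weak Bruhat order
\cite{GR,YO}. So do, more generally, the words on the alphabet
$[d]:=\{1,\dots,d\}$ in which each letter $i$ occurs a prescribed number
$n_i\geq 1$ of times: one goes up by replacing a factor $ij$, with $i<j$, by
$ji$. These are the \emph{multinomial lattices} \cite{BB}. A word can be drawn
as a staircase in the cube $\I^d$, where $\I:=[0,1]$, and it is natural to ask
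whether the lattice structure survives when staircases are replaced by curves.

Call a \emph{path} the image of a continuous monotone map $p:\I\to\I^d$ with
$p(0)=\vec 0$ and $p(1)=\vec 1$. Gouveia and Santocanale \cite{GS18,GS21}
answered the question by constructing the \emph{continuous weak order}.

\begin{thmA}
For $d\geq2$, the paths in $\I^d$ form a complete lattice, into which every
multinomial lattice on $d$ letters (in particular, the weak Bruhat order on
permutations of $[d]$) embeds.
\end{thmA}

Their construction rests on two main results. Put
$\cd:=\{(i,j)\mid 1\leq i<j\leq d\}$. If $Q$ is a lattice with two further
operations $\otimes$ and $\oplus$, a tuple $f\in Q^{\cd}$ is \emph{clopen} when
\begin{equation}\label{eq:clopen}
  f_{i,j}\otimes f_{j,k}\;\leq\; f_{i,k}\;\leq\; f_{i,j}\oplus f_{j,k}
  \qquad\text{for all } i<j<k.
\end{equation}
It is \emph{closed} when the left inequalities hold, and \emph{open} when the
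right ones do.

\begin{thmB}
If $Q$ is a mix $\star$-autonomous quantale, then the clopen tuples of
$Q^{\cd}$, ordered pointwise, form a complete lattice.
\end{thmB}

\begin{thmC}
Let $\QI$ be the quantale of join-continuous maps $\I\to\I$. The paths in
$\I^d$ are in bijection with the clopen tuples of $\QI^{\cd}$, and the order of
Theorem~A corresponds to the pointwise order.
\end{thmC}

The proofs in \cite{GS18} and in its extended version \cite{GS21}, the only
ones known to us, follow a common plan. For Theorem~B, the greatest open tuple
below a closed one is written as a meet indexed by all the subdivisions of an
interval, and this expression is shown to be closed. To reach paths, one
verifies that $\QI$ is $\star$-autonomous, identifies paths with complete dense
chains and with maximal chains, and treats dimension $2$. One then extends a
clopen tuple to all pairs of indices by means of the involution, and checks
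that it defines a complete dense chain.

We prove the three theorems from the definitions, without these steps. For
Theorem~B we observe that a \emph{single} step of transitive closure preserves
openness; a greatest open lower bound is therefore closed, and need not be
computed. For the other two, write $x\tl y$ if no positive coordinate of $y-x$
comes before a negative one. Applied to all pairs of points, this relation is
the order on paths. The one substantial fact is that, whenever two sets of
points satisfy $A\tl B$, some path $C$ satisfies $A\tl C\tl B$
(Proposition~\ref{prop:interpolation}). One choice of $A$ and $B$ gives joins;
another gives the path encoded by a clopen tuple.

Several ingredients have a history. The inequalities of Lemma~\ref{lem:hemi},
their use together with the mix rule, and the map $v$ of
Section~\ref{sec:tuples} are taken from \cite{GS18,GS21}, where points of the
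cube also appear, after the lattice is built, as labels of its join-irreducible
elements. Extremal arguments akin to ours for Theorem~B are used for other
lattices in \cite{Sack,GPX}. The relation $\tl$ is a \emph{single-crossing}
condition, of a kind familiar in economics; see \cite{CS} for a link between
such conditions and the weak order. On $\{0,1\}^d$ it is the relation
underlying the \emph{strong separation} of Leclerc and Zelevinsky \cite{LZ}.
We use it through Birkhoff's polarities \cite{Birkhoff}. Incidence relations
have long served to study the finite lattices \cite{Flath,Markowsky}, and our
induction on coordinates recalls the letter-by-letter computation of joins in
\cite{Markowsky}. Finally, obtaining a sublattice as a set of fixed points is a
standard device, see e.g.\ \cite{BS,Sack}.

\medskip

Section~\ref{sec:prelim} spells out condition \eqref{eq:clopen} for $\QI$, and
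Section~\ref{sec:quantales} proves Theorem~B. Sections~\ref{sec:paths}
and~\ref{sec:lattice}, which depend on neither, construct the lattice of paths.
Theorem~C is proved in Section~\ref{sec:tuples}. The embeddings that complete
Theorem~A are given in Section~\ref{sec:multinomial}.

\section{Preliminaries on join-continuous functions}\label{sec:prelim}

A map $f:\I\to\I$ is \emph{join-continuous} if it preserves all joins,
including the empty join $0$. For a monotone $f$, put
\[
  f^{\vee}(s):=\bigvee_{r<s}f(r),\qquad f^{\wedge}(s):=\bigwedge_{s<t}f(t).
\]
These maps are monotone, and clearly
\begin{equation}\label{eq:limits}
  f\leq f^{\wedge},\qquad f^{\wedge}(1)=1,\qquad
  f^{\wedge}(r)\leq f(s)\ \text{ if } r<s.
\end{equation}
If $f$ is join-continuous, then $f=f^{\vee}$. As in \cite{GS18}, the set $\QI$
is ordered pointwise and has the operations $f\otimes g:=g\circ f$ and
$f\oplus g:=(g^{\wedge}\circ f^{\wedge})^{\vee}$.

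\begin{lemma}\label{lem:criterion}
A tuple $f\in\QI^{\cd}$ is clopen if and only if
\[
  f_{j,k}(f_{i,j}(s))\leq f_{i,k}(s)\leq f_{j,k}^{\wedge}(f_{i,j}(s))
  \qquad\text{for all $i<j<k$ and $s\in\I$.}
\]
\end{lemma}

\begin{proof}
We must show, for $f,g,h\in\QI$, that $h\leq f\oplus g$ is equivalent to
$h\leq g^{\wedge}\circ f$. By \eqref{eq:limits},
$f\oplus g\leq g^{\wedge}\circ f$. Conversely, $h\leq g^{\wedge}\circ f$ gives
$h=h^{\vee}\leq(g^{\wedge}\circ f)^{\vee}\leq f\oplus g$.
\end{proof}

\section{Clopen tuples over a mix $\star$-autonomous quantale}
\label{sec:quantales}

A \emph{$\star$-autonomous quantale} is a complete lattice $Q$ with a monoid
operation $\otimes$ distributing over joins and an antitone involution $\star$
such that, with $\alpha\oplus\beta:=(\beta^{\star}\otimes\alpha^{\star})^{\star}$,
\begin{equation}\label{eq:residuation}
  \alpha\otimes\beta\leq\gamma
  \iff \alpha\leq\gamma\oplus\beta^{\star}
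  \iff \beta\leq\alpha^{\star}\oplus\gamma .
\end{equation}
In this section $Q$ is such a quantale and is \emph{mix}, meaning that
$\alpha\otimes\beta\leq\alpha\oplus\beta$ for all $\alpha,\beta$. Both
operations are monotone; in particular, any join of open tuples is open.

\begin{lemma}\label{lem:hemi}
For all $\alpha,\beta,\gamma\in Q$,
\[
  (\alpha\oplus\beta)\otimes\gamma\leq\alpha\oplus(\beta\otimes\gamma),
  \qquad
  \alpha\otimes(\beta\oplus\gamma)\leq(\alpha\otimes\beta)\oplus\gamma .
\]
\end{lemma}

\begin{proof}
By \eqref{eq:residuation}, $\alpha^{\star}\otimes(\alpha\oplus\beta)\leq\beta$
and $(\beta\oplus\gamma)\otimes\gamma^{\star}\leq\beta$. Multiply the first
inequality by $\gamma$ on the right, the second by $\alpha$ on the left, and
apply \eqref{eq:residuation} again.
\end{proof}

For $g\in Q^{\cd}$, define $g^{+}$ by
\[
  g^{+}_{i,k}:=g_{i,k}\vee\bigvee_{i<j<k}(g_{i,j}\otimes g_{j,k}).
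\]
The map $g\mapsto g^{+}$ is monotone, and $g$ is closed exactly when
$g^{+}\leq g$.

\begin{lemma}\label{lem:step}
If $g$ is open, then so is $g^{+}$.
\end{lemma}

\begin{proof}
Let $i<\ell<k$. We have $g_{i,k}\leq g_{i,\ell}\oplus g_{\ell,k}$ and, for
$i<j<k$,
\[
  g_{i,j}\otimes g_{j,k}\leq
  \begin{cases}
    (g_{i,\ell}\oplus g_{\ell,j})\otimes g_{j,k}
      \leq g_{i,\ell}\oplus(g_{\ell,j}\otimes g_{j,k}) & \text{if }\ell<j,\\
    g_{i,\ell}\oplus g_{\ell,k} & \text{if }\ell=j,\\
    g_{i,j}\otimes(g_{j,\ell}\oplus g_{\ell,k})
      \leq (g_{i,j}\otimes g_{j,\ell})\oplus g_{\ell,k} & \text{if }\ell>j,
  \end{cases}
\]
by Lemma~\ref{lem:hemi} and the mix rule. So each term of the join
$g^{+}_{i,k}$ is below $g^{+}_{i,\ell}\oplus g^{+}_{\ell,k}$.
\end{proof}

\begin{proof}[Proof of Theorem B]
Let $F$ be a set of clopen tuples. The join $g$ of all the open lower bounds of
$F$ is its greatest open lower bound. Now $g^{+}$ is open, and
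$g^{+}\leq f^{+}\leq f$ for each $f\in F$. Hence $g^{+}\leq g$. Thus $g$ is
clopen, and it is the meet of $F$ among clopen tuples. A poset with all meets
is a complete lattice.
\end{proof}

\begin{remark}
Lemma~\ref{lem:step} also covers the extension in \cite{GS21} to lattices $Q$
that are not complete. Assume only that $\otimes$ and $\oplus$ are monotone and
satisfy the mix rule and the inequalities of Lemma~\ref{lem:hemi}. When
$g\mapsto g^{+}$ is iterated, the entry $(i,k)$ is constant after $k-i-1$
steps, by induction on $k-i$. Starting from the pointwise join of two clopen
tuples, we thus reach their least closed upper bound, and it is open. Meets are
dual, since the assumptions are unchanged by reversing the order and exchanging
$\otimes$ with $\oplus$.
\end{remark}

\section{Paths}\label{sec:paths}

The cube $\I^d$ carries the product order and the usual topology.

\begin{lemma}\label{lem:paths}
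The paths are exactly the connected chains of $\I^d$ containing $\vec0$ and
$\vec1$. Every path is a maximal chain.
\end{lemma}

\begin{proof}
A path is clearly such a chain. Conversely, let $C$ be such a chain and put
$h(x):=(x_1+\dots+x_d)/d$. By connectedness, $h(C)=\I$. For comparable $x,y$ we
have $\|x-y\|_1=d\,|h(x)-h(y)|$. So $h:C\to\I$ is a bijection with a monotone
Lipschitz inverse, and $C$ is a path. Moreover, a point $x$ comparable with all
points of $C$ equals the point $c\in C$ with $h(c)=h(x)$.
\end{proof}

\begin{definition}
For $x,y\in\I^d$, write $x\tl y$ if
\[
  x_i<y_i\ \text{ implies }\ x_j\leq y_j,\qquad\text{for all } i<j.
\]
For $A,B\subseteq\I^d$, write $A\tl B$ if $a\tl b$ for all $a\in A$ and
$b\in B$. Braces around singletons are omitted, and $A\tl C\tl B$ abbreviates
``$A\tl C$ and $C\tl B$''.
\end{definition}

The two relations $x\tl y$ and $y\tl x$ together say that $y-x$ has no two
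coordinates of opposite signs, that is, that $x$ and $y$ are comparable.
Therefore
\begin{equation}\label{eq:chain}
  A\tl A \iff A\text{ is a chain.}
\end{equation}
Note that $\tl$ is not transitive on points, since $x\tl\vec0\tl y$ and
$x\tl\vec1\tl y$ always hold.

\section{The lattice of paths}\label{sec:lattice}

\begin{lemma}\label{lem:connected}
If $A\tl B$, then $Z(A,B):=\{z\in\I^d\mid A\tl z\tl B\}$ is connected.
\end{lemma}

\begin{proof}
The set $Z:=Z(A,B)$ is compact, because a failure of $\tl$ is witnessed by
strict inequalities. We use induction on $d$; for $d=1$ we have $Z=\I$. For
$d>1$, let $\pi$ delete the last coordinate. Then $\pi A\tl\pi B$, so
$Y:=Z(\pi A,\pi B)$ is connected. A point $(y,t)$ lies in $Z$ if and only if
$y\in Y$ and
\begin{enumerate}
\item[(i)] $a_d\leq t$ for each $a\in A$ such that $a_i<y_i$ for some $i<d$;
\item[(ii)] $t\leq b_d$ for each $b\in B$ such that $y_j<b_j$ for some $j<d$.
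\end{enumerate}
These bounds are compatible. Indeed, let $y\in Y$, take $a,i$ as in (i) and
$b,j$ as in (ii), and put $k:=\max(i,j)$. From $\pi a\tl y\tl\pi b$ we get
$a_k\leq y_k\leq b_k$, and one of these inequalities is strict since
$k\in\{i,j\}$. So $a_k<b_k$, and $a\tl b$ gives $a_d\leq b_d$.

Each fibre of $\pi:Z\to Y$ is therefore a nonempty interval. If $Z$ were
partitioned into two nonempty compact sets, each fibre would lie in one of
them, and their images would partition $Y$ into two nonempty compact sets.
\end{proof}

\begin{proposition}[Interpolation]\label{prop:interpolation}
For $A,B\subseteq\I^d$, we have $A\tl B$ if and only if $A\tl C\tl B$ for some
path $C$.
\end{proposition}

\begin{proof}
Suppose $A\tl C\tl B$, and let $a\in A$ and $b\in B$ satisfy $a_i<b_i$. By
continuity, some $c\in C$ has $a_i<c_i<b_i$. Then $a_j\leq c_j\leq b_j$ for all
$j>i$. Thus $A\tl B$.

Conversely, suppose $A\tl B$. Put $B':=\{y\mid A\tl y\}$ and
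$A':=\{x\mid x\tl B'\}$, so that $A\subseteq A'$, $B\subseteq B'$ and
$A'\tl B'$. The set $C:=Z(A',B')$ satisfies $A\tl C\tl B$, contains $\vec0$ and
$\vec1$, and is connected by Lemma~\ref{lem:connected}. From $C\tl B'$ we get
$C\subseteq A'$, and from $A\tl C$ we get $C\subseteq B'$. Hence $C\tl C$, and
$C$ is a path by \eqref{eq:chain} and Lemma~\ref{lem:paths}.
\end{proof}

\begin{theorem}\label{thm:lattice}
The paths in $\I^d$, ordered by $\tl$, form a complete lattice $\LId$.
\end{theorem}

\begin{proof}
On paths, $\tl$ is reflexive by \eqref{eq:chain} and transitive by
Proposition~\ref{prop:interpolation}. If $C\tl D\tl C$, then $C\cup D$ is a
chain, so $C=D$ by maximality. Given a set $F$ of paths, let $A$ be the union
of its members and $B$ the union of its upper bounds. Then $A\tl B$, and a path
$C$ with $A\tl C\tl B$ is a least upper bound of $F$.
\end{proof}

\section{Paths and clopen tuples}\label{sec:tuples}

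Let $C$ be a path, parametrized by $p$. For $i\in[d]$ and $s\in\I$, let $t$ be
least with $p_i(t)\geq s$, and put $m^{i,s}:=p(t)$. This is the least $c\in C$
with $c_i\geq s$. It is also the join of the points $p(t')$ with $t'<t$, which
are the $c\in C$ with $c_i<s$. So we may define, for $i<j$,
\begin{equation}\label{eq:v}
  v(C)_{i,j}(s):=m^{i,s}_j
  =\bigvee\{c_j\mid c\in C,\ c_i<s\}
  =\bigwedge\{c_j\mid c\in C,\ s\leq c_i\}.
\end{equation}

\begin{lemma}\label{lem:embedding}
For a path $C$, the tuple $v(C)$ belongs to $\QI^{\cd}$ and is clopen. For
paths $C$ and $D$, we have $v(C)\leq v(D)$ if and only if $C\tl D$.
\end{lemma}

\begin{proof}
Put $f:=v(C)$. The join in \eqref{eq:v} shows that $f_{i,j}$ is
join-continuous, since $c_i<\bigvee S$ holds exactly when $c_i<s$ for some
$s\in S$. For $c\in C$ and $j<k$, the meet in \eqref{eq:v} gives
$f_{j,k}(c_j)\leq c_k$, and the join gives $c_k\leq f_{j,k}(t)$ for all
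$t>c_j$. Thus
\[
  f_{j,k}(c_j)\leq c_k\leq f^{\wedge}_{j,k}(c_j).
\]
For $c=m^{i,s}$ with $i<j$, this is the condition of Lemma~\ref{lem:criterion}.

Now write $v(C)$ as a join and $v(D)$ as a meet. The relation $v(C)\leq v(D)$
then says that $x_j\leq y_j$ whenever $x\in C$, $y\in D$, $i<j$ and
$x_i<s\leq y_i$ for some $s$. This is the relation $C\tl D$.
\end{proof}

\begin{lemma}\label{lem:onto}
Every clopen $f\in\QI^{\cd}$ equals $v(C)$ for some path $C$.
\end{lemma}

\begin{proof}
Put
\begin{align*}
  A&:=\{x\in\I^d\mid x_k\leq f^{\wedge}_{j,k}(x_j)\text{ for all }j<k\},\\
  B&:=\{y\in\I^d\mid f_{j,k}(y_j)\leq y_k\text{ for all }j<k\}.
\end{align*}
If $x\in A$, $y\in B$, $j<k$ and $x_j<y_j$, then
$x_k\leq f^{\wedge}_{j,k}(x_j)\leq f_{j,k}(y_j)\leq y_k$ by \eqref{eq:limits}.
So $A\tl B$, and Proposition~\ref{prop:interpolation} gives a path $C$ with
$A\tl C\tl B$. Consider the points
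\begin{align*}
  a^{i,s}&:=(1,\dots,1,\,s,\,f_{i,i+1}(s),\dots,f_{i,d}(s)),\\
  b^{i,s}&:=(0,\dots,0,\,s,\,f_{i,i+1}(s),\dots,f_{i,d}(s)),
\end{align*}
with $s$ in position $i$. We have $a^{i,s}\in A$ and $b^{i,s}\in B$. Indeed,
the inequalities indexed by $(j,k)$ hold for $j<i$ because
$f^{\wedge}_{j,k}(1)=1$ and $f_{j,k}(0)=0$, for $j=i$ because
$f_{i,k}\leq f_{i,k}^{\wedge}$, and for $j>i$ by Lemma~\ref{lem:criterion}.

Let $i<j$. As $C\tl b^{i,s}$, each $c\in C$ with $c_i<s$ has
$c_j\leq f_{i,j}(s)$; hence $v(C)_{i,j}(s)\leq f_{i,j}(s)$. For $r<s$, the
relation $a^{i,r}\tl m^{i,s}$ gives $f_{i,j}(r)\leq v(C)_{i,j}(s)$. Taking the
join over $r$, we obtain $f_{i,j}(s)\leq v(C)_{i,j}(s)$.
\end{proof}

\begin{proof}[Proof of Theorem C]
By Lemmas~\ref{lem:embedding} and~\ref{lem:onto}, $v$ is an order isomorphism
from $\LId$ onto the poset of clopen tuples.
\end{proof}

Since $v$ is the correspondence used in \cite{GS18}, the lattice $\LId$ is the
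continuous weak order defined there.

\section{Multinomial sublattices of $\LId$}\label{sec:multinomial}

Fix positive integers $n_1,\dots,n_d$, and consider the words with $n_i$
occurrences of each letter $i$. The \emph{staircase} $C_w$ of such a word $w$
is the path that starts at $\vec0$ and, for each successive letter $i$ of $w$,
advances by $1/n_i$ in direction $i$. Name an occurrence by its letter and by
its rank among the occurrences of that letter. Let $\inv(w)$ be the set of
\emph{inversions} of $w$, that is, of pairs of occurrences in which a larger
letter precedes a smaller one.

\begin{lemma}\label{lem:words}
We have $u\leq w$ in the multinomial lattice if and only if $C_u\tl C_w$.
\end{lemma}

\begin{proof}
For $r-1<n_is\leq r$, the number $n_j\,v(C_w)_{i,j}(s)$ counts the letters $j$
preceding the $r$-th $i$ in $w$. So, by Lemma~\ref{lem:embedding}, $C_u\tl C_w$
means $\inv(u)\subseteq\inv(w)$.

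This inclusion is equivalent to $u\leq w$, by the following classical argument.
An upward swap adds one inversion and removes none. Conversely, let
$\inv(u)\subseteq\inv(w)$ and $u\neq w$. Some two occurrences adjacent in $u$
appear in the opposite order in $w$. By the inclusion, they form an inversion
of $w$ and not of $u$. Swap them in $u$, and conclude by induction on
$|\inv(w)\setminus\inv(u)|$.
\end{proof}

Let $G$ be the group of maps $\varphi_1\times\dots\times\varphi_d:\I^d\to\I^d$,
where each $\varphi_i$ is an increasing homeomorphism of $\I$ fixing the
multiples of $1/n_i$.

\begin{lemma}\label{lem:fixed}
The $G$-invariant paths are exactly the staircases.
\end{lemma}

\begin{proof}
An element of $G$ maps each step of a staircase onto itself. Conversely, let
$C$ be invariant. For $c\in C$, at most one of the numbers $n_ic_i$ is not an
integer: otherwise an element of $G$ would raise one coordinate of $c$ and
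lower another, giving a point of $C$ incomparable with $c$. Hence, for each
integer $q$ from $0$ to $\sum_i n_i$, the point $c^q\in C$ with
$\sum_i n_ic^q_i=q$ has all its $n_ic^q_i$ integral. The chain
$c^0<c^1<\cdots$ is thus the vertex sequence of a staircase $C_w$. Each point
of $C$ lies between two consecutive vertices, so $C\subseteq C_w$, and $C=C_w$
by maximality.
\end{proof}

\begin{proof}[Proof of Theorem A]
By Theorem~\ref{thm:lattice}, $\LId$ is a complete lattice. The elements of $G$
send paths to paths and preserve $\tl$, so $G$ acts on $\LId$ by automorphisms.
The common fixed points of a family of automorphisms are closed under all joins
and meets. By Lemmas~\ref{lem:words} and~\ref{lem:fixed}, $w\mapsto C_w$ is
therefore an isomorphism onto a sublattice. Permutations are the case
$n_1=\dots=n_d=1$.
\end{proof}

\section{Conclusions}

The algebraic and the geometric results of \cite{GS18} admit independent
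proofs, each with one main step. For clopen tuples it is
Lemma~\ref{lem:step}, which makes subdivisions unnecessary. For paths it is the
compatibility of the bounds in Lemma~\ref{lem:connected}, which yields both the
lattice and its description by clopen tuples, in all dimensions and without the
$\star$-autonomy of $\QI$. We have not revisited the structure theory of
$\LId$ developed in \cite{GS18,GS21}. Since it is largely expressed in terms of
points of the cube, the relation $\tl$ may be useful there as well.

\end{document}
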